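\documentclass[11pt]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Conj}[Thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\ul}{\underline}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\Nn}{\mathscr{N}}
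\newcommand{\hI}{\widehat{I}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\evt}{\mathrm{ev}_{t=1}}

\title[Positivity of $(q,t)$-characters and reachable modules]
{Positivity of $(q,t)$-characters and the Kazhdan--Lusztig conjecture
for reachable modules: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita, Hernandez, Oh and Oya proved, for every untwisted quantum loop algebra,
that the $(q,t)$-characters of simple modules have non-negative coefficients, and
that they specialize to the $q$-characters for reachable modules. We give a short
proof of both statements, uniform in the Lie type. Positivity is derived from the
positivity of structure constants by an induction on Kirillov--Reshetikhin
modules, with no cluster algebra. The same induction gives a triangularity
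property in one seed. A rank one computation with the quantum dilogarithm then
shows that all quantum cluster monomials lie in the canonical basis.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $U_q(L\fg)$ be the quantum loop algebra of a finite-dimensional complex simple
Lie algebra $\fg$, with $q$ generic. Its finite-dimensional simple modules $L(m)$
are labelled by dominant monomials $m$, and one would like to know their
$q$-characters $\chi_q(L(m))$ \cite{FR99}. The Grothendieck ring has a deformation
$\cK_t$ inside a quantum torus, built in \cite{Nak04,VV03} for types
$\mathrm{ADE}$ and in \cite{Her04} for all types. A Kazhdan--Lusztig algorithm
produces a canonical basis $\{L_t(m)\}$ of $\cK_t$, the basis of $(q,t)$-characters.
Nakajima \cite{Nak04} proved the following in types $\mathrm{ADE}$.

\begin{Conj}[Hernandez \cite{Her04}]\label{Conj}
Let $m$ be a dominant monomial.
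\begin{enumerate}
\item The coefficients of $L_t(m)$ belong to $\N_0[t^{\pm1/2}]$.
\item The value of $L_t(m)$ at $t=1$ is $\chi_q(L(m))$.
\end{enumerate}
\end{Conj}

Hernandez and Leclerc \cite{HL16} found a cluster structure on the Grothendieck
ring of a large monoidal subcategory $\Cc^-$. It has variants $\Cc_{\le\xi}$
indexed by height functions $\xi$. A simple module is \emph{reachable} when its
class is a cluster monomial for one of them. The subject of this paper is the main
theorem of Fujita, Hernandez, Oh and Oya \cite{FHOO23}.

\begin{Thm}[= Theorem~\ref{Thm:pos} \& Corollary~\ref{Cor:KL}]\label{Thm0:main}
For every $\fg$, Conjecture~\ref{Conj}\,(1) holds for all simple modules, and
Conjecture~\ref{Conj}\,(2) holds for all reachable modules.
\end{Thm}

They obtain it from the next statement, which we also reprove.

\begin{Thm}[= Theorem~\ref{Thm:main}]\label{Thm0:cl}
The ring $\cK_t(\Cc_{\le\xi})$ is a quantum cluster algebra, and each of its
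quantum cluster monomials is of the form $L_t(m)$.
\end{Thm}

The proof in \cite{FHOO23} passes to the unfolded simply-laced type. It realizes an
isomorphism of quantum Grothendieck rings as an infinite sequence of mutations,
using Lusztig's parametrizations and the cluster structure of the dual canonical
basis \cite{KKKO18,KK19}. It then combines Nakajima's theorem with the monoidal
categorification theorem of \cite{KKOP24}. Positivity comes last.

We stay with the given $\fg$ and take none of these steps. The deep fact about
$\cK_t$ that we need is the positivity of its structure constants
\cite{VV03,FHOO22}. Geometry and unfolding enter only through that statement, which
is also an input of \cite{FHOO23}. Besides it we quote the basic properties of
$\cK_t$, the quantum $T$-system, and general facts on cluster algebras. They are
all stated in Section~\ref{sec:rem} and Appendix~\ref{sec:QCA}. The proof rests on
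two observations.

First, call a product of canonical basis elements \emph{normal} if, once normalized,
it is congruent to its leading basis element modulo $t$. Standard products are
normal by definition. By positivity, a normal product stays normal when two
adjacent factors are replaced by their leading term. If a product of two elements
is normal in both orders, it is a basis element. These rules and an induction on
the length show that the $(q,t)$-character of a Kirillov--Reshetikhin (KR) module
has only one dominant monomial. This gives Conjecture~\ref{Conj}\,(1).

Second, each seed carries a power series $S$ that conjugates the inverses of the
cluster variables to the injective cluster variables. The normal products found in
the first step imply that $S\,L_t(m)$ is a single monomial modulo $t$. This
property is invariant under mutation, because the series of two adjacent seeds
agree after one quantum dilogarithm is removed from each. A cluster monomial has
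the property in its own seed, and Theorem~\ref{Thm0:cl} follows.

\medskip

Several of the ideas have earlier sources. Normal sequences and commuting families
of KR modules were developed for modules, by means of $R$-matrices, in
\cite{KK19,KKOP24}. Section~\ref{sec:KR} imitates them in the ring $\cK_t$, and
its last step is the argument of \cite[Theorem 11.7]{FHOO22}. The mutation sequence
of Section~\ref{sec:cl} is that of \cite{HL16}, quantized in \cite{Bit21,FHOO23}.
The series $S$ is a version of the quantum Donaldson--Thomas series
\cite{KS08,Kel11}, called the spectrum generator in physics. Its intertwining
equation, its mutation rule, and the idea of multiplying basis elements by it
appear in \cite{AG25}; see also \cite{Gai26}.

Triangularity in a seed goes back to \cite{BZ14,Qin17}. Qin's criterion in
\cite{Qin20} requires, in addition, invariance of the basis under a twist
automorphism. He has also identified bases of Kazhdan--Lusztig type with common
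triangular bases for a class of seeds containing ours, by reduction to quantum
unipotent cells of Kac--Moody type \cite{Qin24a,Qin24b}. Recently Fei and Liu
\cite{FL26} constructed a mutation invariant lattice and the common triangular
basis for every seed with a reddening sequence. Our criterion,
Theorem~\ref{Thm:crit}, is in substance a special case of their work. We do not
claim its statement as new; it is proved here directly, with no need to construct a
basis. Finally, Conjecture~\ref{Conj}\,(2) is now known for all simple modules in
classical types \cite{FQ26}. We say nothing about it for non-reachable modules.

\medskip

Section~\ref{sec:crit} proves the criterion for quantum cluster monomials.
Section~\ref{sec:rem} collects what we use about $\cK_t$. Section~\ref{sec:KR},
which is independent of Section~\ref{sec:crit}, treats KR modules and proves
positivity. Section~\ref{sec:cl} applies the criterion. Appendix~\ref{sec:QCA}
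fixes the notation for cluster algebras.

\subsection*{Conventions}
We put $\N_0=\Z_{\ge0}$. For an integer vector $g$, we write $[g]_+$ for its
componentwise positive part. The map $\evt$ is the specialization $t^{1/2}\mapsto1$.

\section{A criterion for quantum cluster monomials}\label{sec:crit}

In this section we show that a triangularity property in one seed forces a family
of bar-invariant elements to contain all quantum cluster monomials. The notation is
that of Appendix~\ref{sec:QCA}.

\subsection{Statement}
Fix an injective-reachable seed $\bs_0$. By Theorem~\ref{Thm:cluster}, every seed
in its mutation class has elements $\sI_j$ $(j\in J)$ of degree $-e_j$.

\begin{Thm}\label{Thm:crit}
Let $(L_g)_{g\in\Z^V}$ be bar-invariant elements of the quantum torus of $\bs_0$,
with $L_g$ pointed of degree $g$ and $L_0=1$. Assume that, in the seed $\bs_0$,
\begin{equation}\label{eq:tri}
\sI_j\circ L_g\circ X_j\ \in\ L_g+\sum_{h\prec g}t\Z[t]\,L_h
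\qquad (j\in J,\ g\in\Z^V).
\end{equation}
Then every quantum cluster monomial is one of the $L_g$.
\end{Thm}

\subsection{The series $S$}
Put $\kk=\Q(\!(t^{1/2})\!)$ and $\fm=t^{1/2}\Q[\![t^{1/2}]\!]$. Given a seed $\bs$,
we work in the ring of finite sums of series
$\sum_{\nu\in\N_0^J}c_\nu X^{g+\tB\nu}$ with $c_\nu\in\kk$. We write $u\equiv v$
when all coefficients of $u-v$ lie in $\fm$. This relation is not preserved by
multiplication. With $y^\nu=X^{\tB\nu}$, $y_j=X^{\beta_j}$ and
$\nu\cdot g=\sum_{j\in J}\nu_jg_j$, we have
\begin{equation}\label{eq:yX}
y^\nu X^g=t^{\nu\cdot g}X^{g+\tB\nu}=t^{2\nu\cdot g}X^gy^\nu .
\end{equation}

\begin{Lem}\label{Lem:S}
There is a unique series $S=S_\bs=\sum_{\nu\in\N_0^J}s_\nu y^\nu$ such that $s_0=1$
and $X_jS\,\sI_j=S$ for all $j\in J$.
\end{Lem}
\begin{proof}
The $\sI_j$ commute up to powers of $t$, and their leading terms show that
$\sI_i\sI_j=t^{\Lambda(e_i,e_j)}\sI_j\sI_i$. Hence the operators
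$T_j(u)=X_ju\,\sI_j$ on series in the $y^\nu$ commute. By \eqref{eq:yX},
$T_j(y^\nu)$ is $t^{-2\nu_j}y^\nu$ plus terms of higher total degree. Modulo terms
of total degree $>n$, we thus have commuting triangular matrices, and the joint
eigenvalue $(1,\dots,1)$ occurs only at $\nu=0$. So they have a unique common fixed
vector with constant term $1$. Now let $n$ tend to infinity.
\end{proof}

\begin{Lem}\label{Lem:init}
Under the assumptions of Theorem~\ref{Thm:crit}, we have $S_{\bs_0}L_g\equiv X^g$.
\end{Lem}
\begin{proof}
Write $S L_g=\sum_{h\preceq g}v_{g,h}X^h$, so that $v_{g,g}=1$. Since
$S\,\sI_j=X_j^{-1}S$, multiplying \eqref{eq:tri} by $S$ on the left gives
\[
t^{-\Lambda(g,e_j)}X_j^{-1}(SL_g)X_j=SL_g+\sum_{g'\prec g}c_{g'}\,SL_{g'},
\qquad c_{g'}\in t\Z[t].
\]
For $h=g+\tB\nu$, the coefficients of $X^h$ satisfy
$(t^{2\nu_j}-1)v_{g,h}=\sum_{h\preceq g'\prec g}c_{g'}v_{g',h}$.
If $\nu\ne0$, choose $j$ with $\nu_j>0$. Induction on $\sum_i\nu_i$, for all $g$ at
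once, gives $v_{g,h}\in\fm$.
\end{proof}

\subsection{Mutation}
Let $\bs'=\mu_k\bs$, and mark its data with a prime. Let $\Theta$ be the set of the
$X^g$ and $X'^g$ with $g_k\ge0$. It contains exactly one element $\vartheta_g$ of
each degree $g$ in $\bs$, and likewise in $\bs'$. Let $\mathcal R$ be the subtorus
generated by the $X_i^{\pm1}$ with $i\neq k$. Comparing the graded pieces of
$\cT=\bigoplus_n\mathcal RX_k^n$ and $\cT'=\bigoplus_n\mathcal RX_k'^{\,n}$, where
$X_kX_k'\in\mathcal R$, we see that $\Theta$ is a basis of $\cT\cap\cT'$. Let $\cU$
be its $\kk$-span.

\begin{Prop}\label{Prop:mut}
Let $\vartheta\in\Theta$ have degree $g$ in $\bs$ and degree $g'$ in $\bs'$. For
$u\in\cU$, we have $Su\equiv X^g$ if and only if $S'u\equiv X'^{g'}$.
\end{Prop}
\begin{proof}
Say that $v$ has \emph{weight} $\lambda$ if $vX_j=t^{2\lambda_j}X_jv$ for all
$j\in J\setminus\{k\}$. This notion is the same for both seeds. The elements of
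$\Theta$ are homogeneous, so $\cU$ is graded by weight. By \eqref{eq:yX}, $y^\nu$
has weight $(\nu_j)_{j\ne k}$.

\emph{Step 1.} Consider the quantum dilogarithm
\[
\bE(y)=\prod_{r\ge0}(1+t^{2r+1}y)^{-1}=\sum_{r\ge0}\epsilon_ry^r,
\qquad \epsilon_0=1,\quad \epsilon_r\in\fm\ \ (r>0).
\]
By \eqref{eq:exch} and \eqref{eq:yX}, we have $X_k'=(1+ty_k)X^\gamma$. Hence
$\bE(y_k)X_k'=\bE(t^2y_k)X^\gamma=X^\gamma\bE(y_k)$. As $y_k$ commutes with
$\mathcal R$, it follows that
\begin{equation}\label{eq:Etheta}
\bE(y_k)\vartheta_h=
\begin{cases}\bE(y_k)X^h&\text{if }h_k\ge0,\\ X^h\bE(y_k)&\text{if }h_k\le0.\end{cases}
\end{equation}
In both cases this equals $\sum_r\epsilon_rt^{r|h_k|}X^{h+r\beta_k}\equiv X^h$.
Expand $w\in\cU$ in the basis $\Theta$ and look at the coefficients of least
$t$-adic valuation. We obtain
\begin{equation}\label{eq:lattice}
\bE(y_k)w\equiv0\iff w\in\textstyle\sum_{\theta\in\Theta}\fm\,\theta .
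\end{equation}

\emph{Step 2: the component $S^{(0)}$ of $S$ of weight $0$ is $\bE(y_k)$.}
We have $\sI_k\in\cU$. Since $\sI_k$ is pointed in $\bs$, its component with the
weight of $X_k^{-1}$ is $\vartheta_{-e_k}+\sum_{r>0}c_r\vartheta_{-e_k+r\beta_k}$.
By Theorem~\ref{Thm:cluster}\,(2), $\sI_k$ and $\vartheta_{-e_k}$ have the same
degree $h'$ in $\bs'$. As $y_k'=y_k^{-1}$, the element $\vartheta_{-e_k+r\beta_k}$
has degree $h'-r\beta_k'$ in $\bs'$. Since $\sI_k$ is pointed in $\bs'$, all $c_r$
vanish. The equation $X_kS\,\sI_k=S$ therefore gives
$X_kS^{(0)}\vartheta_{-e_k}=S^{(0)}$. This determines the series $S^{(0)}$ in $y_k$
from its constant term, and $\bE(y_k)$ is a solution by \eqref{eq:Etheta}.

\emph{Step 3.} Let $\Sigma=\bE(y_k)^{-1}S$, with components $\Sigma_\lambda$ for
$\lambda\in\N_0^{J\setminus\{k\}}$. By Step 2, $\Sigma_0=1$. For
$j\in J\setminus\{k\}$, we have $X_j\Sigma\,\sI_j=\Sigma$. Let
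$P_{j,\lambda}\in\cU$ be the components of $X_j\sI_j$. Then
\[
\Sigma_\lambda=\sum_{\lambda'+\lambda''=\lambda}t^{-2\lambda'_j}\,
\Sigma_{\lambda'}P_{j,\lambda''}.
\]
Taking $\lambda=0$ gives $P_{j,0}=1$. For $\lambda\ne0$, choose $j$ with
$\lambda_j>0$. The equation expresses $(1-t^{-2\lambda_j})\Sigma_\lambda$ through
earlier components. So the $\Sigma_\lambda$ lie in $\cU$ and are determined by the
$X_j$ and $\sI_j$ with $j\ne k$. For these $j$ we have $X_j'=X_j$, and
$\sI_j'=\sI_j$ by Theorem~\ref{Thm:cluster}\,(2). Thus
\[
S=\bE(y_k)\Sigma\quad\text{and}\quad S'=\bE(y_k')\Sigma,
\qquad\text{with the same }\Sigma_\lambda\in\cU .
\]

\emph{Step 4.} By Step 1, $Su\equiv X^g$ means that
$\bE(y_k)(\Sigma u-\vartheta)\equiv0$. Each homogeneous component of
$\Sigma u-\vartheta$ lies in $\cU$. By \eqref{eq:lattice}, the condition says that
all these components lie in $\sum_{\theta}\fm\,\theta$. This is symmetric in $\bs$
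and $\bs'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:crit}]
Lemma~\ref{Lem:init} with $g=0$ gives $S_{\bs_0}\equiv1$.
Proposition~\ref{Prop:mut} with $u=\vartheta=1$ then gives $S_\bs\equiv1$ for every
seed $\bs$. Let $z=X^h$, with $h\ge0$, be a cluster monomial of $\bs$. In that seed,
\[
S_\bs z=\sum_\nu s_\nu t^{\nu\cdot h}X^{h+\tB\nu}\equiv X^h .
\]
Since $z$ lies in the torus of every seed, we may apply
Proposition~\ref{Prop:mut} along a path from $\bs$ to $\bs_0$. We get
$S_{\bs_0}z\equiv X^g$ for some $g$, and so $S_{\bs_0}(z-L_g)\equiv0$. Suppose that
$z\neq L_g$, and take a $\prec$-maximal exponent in $z-L_g$. Its coefficient is
unchanged by multiplication by $S_{\bs_0}$, so it lies in $\fm$. It is also a
non-zero bar-invariant Laurent polynomial, which is impossible.
\end{proof}

\section{Reminders on quantum Grothendieck rings}\label{sec:rem}

We state the results on $\cK_t$ that we use, in the conventions of \cite{FHOO23}.
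All of them predate that paper.

\subsection{Notation}
Let $I$ be the set of Dynkin nodes of $\fg$, with adjacency $i\sim j$, and let
$(d_i)_{i\in I}$ be the minimal left symmetrizer of the Cartan matrix. Choose
$\varepsilon_i\in\{0,1\}$ with
$\varepsilon_i\equiv\varepsilon_j+\min(d_i,d_j)\bmod 2$ for $i\sim j$, and put
$\hI=\{(i,p)\in I\times\Z\mid p\equiv\varepsilon_i\bmod2\}$. As usual, it suffices
to study the simple modules $L(m)$ with $m$ in the set $\cM$ of dominant monomials
in the variables $Y_a$ $(a\in\hI)$. They generate the category $\Cc_\Z$ of
\cite{HL10}.

For $a=(i,p)$, we call $p(a)=p$ the \emph{level} of $a$ and put
$a^\pm=(i,p\pm2d_i)$. The levels of a monomial are those of its variables. The
\emph{row} of $a$ is $\{\dots,a^-,a,a^+,\dots\}$, ordered by level. The
\emph{neighbours} of $a$ are the $(j,s)\in\hI$ with $j\sim i$ and $p(a)<s<p(a^+)$.
The loop analog $A_{i,p+d_i}$ of a simple root is
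\[
A_a=Y_aY_{a^+}\prod_{c\text{ neighbour of }a}Y_c^{-1}.
\]
We write $m'\le m$ if $m'=m\prod_cA_c^{-n_c}$ with $n_c\ge0$. A row $\rho'$ is
\emph{adjacent} to a row $\rho$ if it contains a neighbour of a point of $\rho$. In
that case each point of $\rho'$ is a neighbour of exactly one point of $\rho$.

\subsection{The canonical basis}
The quantum torus $\cY_t$ has a $\Z[t^{\pm1/2}]$-basis $\{\ul m\}$ indexed by
Laurent monomials, with $\ul m\cdot\ul{m'}=t^{\Nn(m,m')/2}\,\ul{mm'}$. Of the
skew-symmetric pairing $\Nn$ we need only the formula \cite[Proposition 3.12]{Her04}
\begin{equation}\label{eq:N}
\Nn(A_a^{-1},Y_c)=2(\delta_{c,a^+}-\delta_{c,a}).
\end{equation}
The bar involution reverses products, inverts $t^{1/2}$ and fixes each $\ul m$. An
element \emph{has highest monomial} $m$ if it is $\ul m$ plus a combination of the
$\ul{m'}$ with $m'<m$. For $u,v$ with highest monomials $m,m'$, we put
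$u\circ v=t^{-\Nn(m,m')/2}uv$. This operation is associative, and the bar
involution reverses it.

The quantum Grothendieck ring is a subalgebra $\cK_t\subset\cY_t$ with
$\evt(\cK_t)=\chi_q(K(\Cc_\Z))$. It has the following properties
\cite{Her04,Her05}; see also \cite[\S3 and the proof of Corollary 5.12]{FHOO22}.
\begin{enumerate}
\item[(K1)] It has a basis $\{F_t(m)\}_{m\in\cM}$ of bar-invariant elements, where
$F_t(m)$ has highest monomial $m$ and no other dominant monomial. Hence the maximal
monomials of a non-zero element of $\cK_t$, or of $\evt(\cK_t)$, are dominant.
\item[(K2)] The element $f_a=F_t(Y_a)$ has no variable of level $<p(a)$, and it
contains $Y_aA_a^{-1}$ with coefficient $1$. The $f_a$ of a given level commute.
\item[(K3)] For $m=Y_{a_1}\cdots Y_{a_n}$ with $p(a_1)\le\dots\le p(a_n)$, put
$E_t(m)=f_{a_1}\circ\dots\circ f_{a_n}$. The canonical basis consists of the unique
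bar-invariant elements $L_t(m)\in\cK_t$ with
\[
E_t(m)\in L_t(m)+\sum_{m'\in\cM,\ m'<m}t\Z[t]\,L_t(m').
\]
In particular $L_t(m)$ has highest monomial $m$, and $L_t(Y_a)=f_a$.
\end{enumerate}

\begin{Thm}[{\cite[Theorem 4.1]{VV03}, \cite[Corollary 10.7]{FHOO22}}]\label{Thm:sc}
A product $L_t(m)L_t(m')$ is a linear combination of the $L_t(m'')$ with
coefficients in $\N_0[t^{\pm1/2}]$.
\end{Thm}

\subsection{Truncations}
A \emph{half-plane} is a non-empty subset $\Omega\subset\hI$ with levels bounded
above, such that
\begin{equation}\label{eq:H}
a^+\in\Omega\ \Longrightarrow\ \Omega\text{ contains $a$ and all neighbours of $a$}.
\end{equation}
A half-plane has a top point in every row. Condition \eqref{eq:H} says that the
levels of these points form a height function $\xi$ in the sense of \cite{FO21}.
So half-planes are the sets written $\hI_{\le\xi}$ in \cite{FHOO22,FHOO23}. An
example is $\Omega_{\le n}=\{a\mid p(a)\le n\}$, which for $n=0$ gives the category
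$\Cc^-$. Let $\cM_\Omega$ be the set of dominant monomials in the $Y_a$ with
$a\in\Omega$.

\begin{Lem}\label{Lem:supp}
Let $m\in\cM_\Omega$ and $m'=m\prod_{c\in C}A_c^{-n_c}$, with all $n_c>0$.
\begin{enumerate}
\item If $c^+\in\Omega$ for all $c\in C$, then all variables of $m'$ lie in $\Omega$.
Otherwise $m'$ contains a negative power of a variable outside $\Omega$.
\item If $c$ has least level in $C$, the exponent of $Y_c$ in $m'/m$ is $-n_c$.
\end{enumerate}
\end{Lem}
\begin{proof}
Only the second assertion of (1) needs an argument. Take $c\in C$ with
$c^+\notin\Omega$ and $p(c^+)$ maximal. A positive power of $Y_{c^+}$ could only
come from some $e\in C$ of which $c^+$ is a neighbour. Then $p(e^+)>p(c^+)$, so
$e^+\in\Omega$. By \eqref{eq:H} we get $c^+\in\Omega$, a contradiction.
\end{proof}

By (1), the $L_t(m)$ with $m\in\cM_\Omega$ span a subalgebra
$\cK_t(\Cc_\Omega)=\cK_t(\Cc_{\le\xi})$, which contains the corresponding $F_t(m)$.
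The \emph{truncation} $u_\Omega$ of an element $u$ is obtained by deleting the
monomials that have a variable outside $\Omega$. On $\cK_t(\Cc_\Omega)$, this
amounts to setting $A_c^{-1}=0$ for $c^+\notin\Omega$, and it keeps all dominant
monomials. So it is an injective algebra homomorphism there.

Suppose that all levels of $m\in\cM$ are $\ge p$. By (2), a dominant $m'\le m$
arises from $m$ through factors $A_c^{-1}$ with $p(c)\ge p$. By (2) and (K2), so
does every monomial of $E_t(m)$. Hence
\begin{equation}\label{eq:low}
\text{every monomial of $L_t(m)$ is $m$ times a product of $A_c^{-1}$ with $p(c)\ge p$.}
\end{equation}

\subsection{Kirillov--Reshetikhin modules}
A \emph{string} is an interval $\sigma=[a,b]$ in a row, possibly empty. We put
$m_\sigma=\prod_{c\in\sigma}Y_c$ and $F_\sigma=F_t(m_\sigma)$. The $L(m_\sigma)$
are the KR modules. We call $[a,b]$ a \emph{top string} of $\Omega$ if $b\in\Omega$
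and $b^+\notin\Omega$. For a row $\rho$, let $\rho(a,b)$ be the string of its points
with level strictly between $p(a)$ and $p(b)$.

\begin{Thm}[{\cite[Lemma 6.7 \& Theorem 6.8]{FHOO22}}]\label{Thm:T}\hfill
\begin{enumerate}
\item If $\sigma$ is a top string of $\Omega$, then $(F_\sigma)_\Omega=\ul{m_\sigma}$.
\item For $a<b$ in one row, there are $\alpha,\alpha'\in\frac12\Z$ such that
\begin{equation}\label{eq:T}
F_{[a,b^-]}F_{[a^+,b]}=t^{\alpha}F_{[a^+,b^-]}F_{[a,b]}
+t^{\alpha'}\prod_{\rho}F_{\rho(a,b)},
\end{equation}
where $\rho$ runs, in a fixed order, over the rows adjacent to that of $a$.
\end{enumerate}
\end{Thm}

The quantum $T$-system \eqref{eq:T} will not be used before Section~\ref{sec:cl}.

\section{Kirillov--Reshetikhin modules and positivity}\label{sec:KR}

We prove that $F_\sigma$ belongs to the canonical basis, together with a
multiplication rule (Proposition~\ref{Prop:KR}). Positivity follows at once.

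\subsection{Normal sequences}

\begin{Def}
A sequence $(m_1,\dots,m_n)$ in $\cM$, with product $m$, is \emph{normal} if
\[
L_t(m_1)\circ\dots\circ L_t(m_n)\in L_t(m)+\sum_{m'<m}t\Z[t]\,L_t(m').
\]
\end{Def}

\begin{Lem}\label{Lem:normal}\hfill
\begin{enumerate}
\item A normal sequence stays normal when two adjacent terms are merged, that is,
replaced by their product.
\item If all levels of $m_k$ are at most all levels of $m_l$ whenever $k<l$, then
$(m_1,\dots,m_n)$ is normal.
\item If $(m,m')$ and $(m',m)$ are normal, then
$L_t(m)\circ L_t(m')=L_t(m')\circ L_t(m)=L_t(mm')$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Theorem~\ref{Thm:sc}, $L_t(m_k)\circ L_t(m_{k+1})-L_t(m_km_{k+1})$ is a
non-negative combination of canonical basis elements. So the coefficients of the
merged product are non-negative and bounded termwise by those of the original
product. This proves (1). Part (2) follows from (K3) by merging. In (3), the two
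products are exchanged by the bar involution, so their non-leading coefficients lie
in $t\Z[t]\cap t^{-1}\Z[t^{-1}]=0$.
\end{proof}

\subsection{Multiplication by KR elements}

\begin{Prop}\label{Prop:KR}
Let $\sigma=[a,b]$ be a string.
\begin{enumerate}
\item We have $L_t(m_\sigma)=F_\sigma$.
\item If $\sigma$ is a top string of $\Omega$, and all levels of $m\in\cM_\Omega$
are $>p(a^-)$, then
\[F_\sigma\circ L_t(m)=L_t(m)\circ F_\sigma=L_t(m\,m_\sigma).\]
\end{enumerate}
\end{Prop}
\begin{proof}
We first observe that, under the assumptions of (2),
\begin{equation}\label{eq:comm}
F_\sigma\circ L_t(m)=L_t(m)\circ F_\sigma .
\end{equation}
This may be checked after truncation, where $F_\sigma$ becomes $\ul{m_\sigma}$. By
\eqref{eq:N}, $\Nn(A_c^{-1},m_\sigma)=0$ unless $c=a^-$ or $c=b$. The factor
$A_{a^-}^{-1}$ does not occur in $L_t(m)$ by \eqref{eq:low}, and $A_b^{-1}$ is
removed by the truncation. This proves \eqref{eq:comm}.

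We now argue by induction on the length of $\sigma$, the empty string being
trivial. Put $\sigma'=[a^+,b]$ and $\sigma''=[a,b^-]$.

\emph{Proof of} (1). We may assume that $a\ne b$. Let $c\in\hI$ satisfy
\begin{equation}\label{eq:inside}
p(a)<p(c)<p(b).
\end{equation}
The sequences $(Y_a,m_{\sigma'}Y_c)$ and $(Y_cm_{\sigma''},Y_b)$ are normal by
Lemma~\ref{Lem:normal}\,(2). Apply the inductive hypothesis to $\sigma'$ in
$\Omega_{\le p(b)}$ and to $\sigma''$ in $\Omega_{\le p(b)-1}$. It shows that
$(Y_a,m_{\sigma'},Y_c)$ and $(Y_c,m_{\sigma''},Y_b)$ are normal. After merging,
both $(m_\sigma,Y_c)$ and $(Y_c,m_\sigma)$ are normal. Hence
$L_t(m_\sigma)\circ f_c=f_c\circ L_t(m_\sigma)$. Together with \eqref{eq:comm},
this shows that $D=L_t(m_\sigma)-F_\sigma$ satisfies
\[
Df_c=t^{\Nn(m_\sigma,Y_c)}f_cD .
\]
Suppose that $D\ne0$, and let $m'=m_\sigma\prod_eA_e^{-n_e}<m_\sigma$ be a maximal
monomial of $D$. It is dominant by (K1). Comparing the coefficients of $m'Y_c$
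gives $\Nn(m'/m_\sigma,Y_c)=0$. By \eqref{eq:N}, this means that
\begin{equation}\label{eq:const}
n_c=n_{c^-}\quad\text{for every $c$ satisfying \eqref{eq:inside}.}
\end{equation}
Since $m'$ is dominant, Lemma~\ref{Lem:supp} shows that every $e$ with $n_e>0$ has
$p(e^+)\le p(b)$, and that either $e=a$ or $p(e)>p(a)$. Let $e$ be the lowest point
of its row with $n_e>0$. If $e\ne a$, then $e$ satisfies \eqref{eq:inside}, and
\eqref{eq:const} fails. So only the row of $a$ occurs, and $n_a>0$.

If $a^+\ne b$, then $n_{a^+}=n_a$ by \eqref{eq:const}. The exponent of $Y_{a^+}$ in
$m'$ is then $1-2n_a<0$, a contradiction. If $a^+=b$, dominance forces
$m'=m_\sigma A_a^{-1}$. By (K2) and \eqref{eq:N}, this monomial has coefficient $t$
in $E_t(m_\sigma)=f_a\circ f_b$. No monomial lies strictly between $m'$ and
$m_\sigma$, so (K3) shows that its coefficient in $L_t(m_\sigma)$ lies in $t\Z[t]$.
This coefficient is bar-invariant, hence zero. The dominant monomial $m'$ does not
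occur in $F_\sigma$ either, which contradicts its choice. Thus $D=0$.

\emph{Proof of} (2). Write $m=m_1m_2$, where the levels of $m_1$ are $\le p(a)$ and
those of $m_2$ are $>p(a)$. Each of the following sequences is normal:
\[
(m_1,Y_a,m_{\sigma'}m_2),\quad (m_1,Y_a,m_{\sigma'},m_2),\quad
(m_1,m_\sigma,m_2),\quad (m_1,m_2,m_\sigma),\quad (m,m_\sigma).
\]
The first is ordered by level. The successive steps use the inductive hypothesis
for $\sigma'$, a merge, \eqref{eq:comm} together with (1), and a merge. By
\eqref{eq:comm}, the sequence $(m_\sigma,m)$ is normal too, and
Lemma~\ref{Lem:normal}\,(3) applies.
\end{proof}

\subsection{Positivity}
Given a half-plane $\Omega$ and $c\in\Omega$, let $x_c$ be the monomial of the top
string that starts at $c$. We have $Y_c=x_c/x_{c^+}$, where $x_{c^+}=1$ if
$c^+\notin\Omega$. So the $x_c$ freely generate the group of Laurent monomials with
variables in $\Omega$.

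\begin{Thm}\label{Thm:pos}
For every $m\in\cM$, the coefficients of $L_t(m)$ lie in $\N_0[t^{\pm1/2}]$.
\end{Thm}
\begin{proof}
Write $L_t(m)=\sum_{m'}\kappa_{m'}\ul{m'}$, and choose $\Omega$ containing all the
variables that occur. If $M$ is a product of non-negative powers of the $x_c$, then
$L_t(M)_\Omega=\ul M$. This follows by induction from Proposition~\ref{Prop:KR} and
Theorem~\ref{Thm:T}\,(1), on removing a factor $x_c$ with $p(c)$ minimal. Choose
such an $M$ so large that every $m'M$ with $\kappa_{m'}\ne0$ is also of this form.
Then
\[
L_t(m)L_t(M)=\sum_{m'}t^{\Nn(m',M)/2}\kappa_{m'}\,L_t(m'M),
\]
because both sides have the same truncation. Now apply Theorem~\ref{Thm:sc}.
\end{proof}

\section{Cluster structure on $\cK_t(\Cc_\Omega)$ and applications}\label{sec:cl}

We fix a half-plane $\Omega$ and identify $\cK_t(\Cc_\Omega)$ with its truncation.
We locate the injective cluster variables among the KR elements. The assumption of
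Theorem~\ref{Thm:crit} then becomes a statement about a normal sequence.

\subsection{The initial seed}
For an integer $p_0$, put
\[
V=\{c\in\Omega\mid p(c)\ge p_0\},\qquad J=\{c\in V\mid c^-\in V\}.
\]
The basis $(x_c)_{c\in V}$ identifies $\Z^V$ with the group of Laurent monomials
with variables in $V$. Put $X_c=\ul{x_c}$ and $\Lambda=\Nn$. For $c\in J$, let
$\beta_c\in\Z^V$ be the monomial $A_{c^-}^{-1}$. By \eqref{eq:N}, we have
$\Nn(A_{c^-}^{-1},x_e)=2\delta_{c,e}$, so these data form a quantum seed $\bs_0$.
Its exchange matrix is that of the Hernandez--Leclerc quiver
\cite[Lemma 4.15]{HL16}. Its frozen variables are the $X_a$ with $a$ a
\emph{bottom point}, that is, the lowest point of its row in $V$. The degree of a
pointed element is its highest monomial.

As $p_0$ decreases, the quantum cluster algebras of these seeds increase. Their
union $\cA_t(\Omega)\subset\cY_t$ is the quantum cluster algebra studied in
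\cite{FHOO23}, and the next definition is the one used there.

\begin{Def}
The module $L(m)$ is \emph{reachable} if, for some half-plane $\Omega$ with
$m\in\cM_\Omega$, the truncation $\chi_q(L(m))_\Omega$ is a cluster monomial of the
classical cluster algebra $\evt(\cA_t(\Omega))$.
\end{Def}

\subsection{Mutations along the rows}

\begin{Prop}\label{Prop:row}
For every non-empty string $\sigma\subset V$, the element $F_\sigma$ is a quantum
cluster variable. Those for which $\sigma$ starts at a bottom point form a cluster.
\end{Prop}
\begin{proof}
Delete the points of $V$ one at a time, in order of weakly decreasing level. When
the remaining set is $V'$, consider the strings $[a,b]\subset V$ such that either
$b$ is the top point of its row in $V'$, or $a$ is a bottom point and $b\notin V'$.
For $V'=V$, the corresponding $F_{[a,b]}$ are the $X_a$. Deleting the next point
$b$ changes this family by the successive replacements
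\[
[a^+,b]\ \rightsquigarrow\ [a,b^-],\qquad a=b^-,\ (b^-)^-,\ \dots,
\]
down to the bottom point. It suffices to show that each replacement is a mutation.

Assume inductively that the current strings $\tau$ label the variables $F_\tau$ of
a seed. Assume also that the map $\ell\colon e_\tau\mapsto m_\tau$ is an
isomorphism onto the group of Laurent monomials with variables in $V$, and that it
sends the span of the columns of the exchange matrix onto the subgroup $Q$
generated by the $A_{c^-}$ $(c\in J)$. Comparing highest monomials shows that the
form of this seed is the pull-back of $\Nn$ by $\ell$.

The strings on the right hand side of \eqref{eq:T} are current or empty. For
$\rho(a,b)$, this is because it lies in $V$ by \eqref{eq:H}, and the next point of
$\rho$ has level $>p(b)$. Let $\delta$ be the exponent vector of the ratio of the
second term to the first. Then
\[
\ell(\delta)=\frac{\prod_\rho m_{\rho(a,b)}}{m_{[a^+,b^-]}\,m_{[a,b]}}
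=\prod_{c\in[a,b^-]}A_c^{-1}\in Q .
\]
By \eqref{eq:N}, the pairing $\Nn(\ell(\delta),m_\tau)$ equals $2$ if $\tau=[a^+,b]$.
It equals $0$ for every other current $\tau$, since such a string contains both or
neither of $a$ and $b$. The column $\beta$ of the exchange matrix at $[a^+,b]$ has
the same pairings, and $\ell(\beta)\in Q$. A non-trivial element
$\prod_cA_c^{-n_c}$ of $Q$ pairs non-trivially with $Y_c$, for $c$ the lowest point
of a row with $n_c\neq0$. Hence $\beta=\delta$.

So \eqref{eq:T} expresses $F_{[a,b^-]}$ as the sum of the two monomials in
\eqref{eq:exch}, each multiplied by a power of $t^{1/2}$. These powers are $1$ by
bar-invariance, and $F_{[a,b^-]}$ is the mutated variable. Finally
$\ell(\gamma)=m_{[a,b^-]}$, so $\ell$ is replaced by $\ell\sE$ while $\tB$ is
replaced by $\sE\tB\sF$. The assumptions on $\ell$ persist.
\end{proof}

Let $c\in J$, and let $a$ be the bottom point of its row. Then $F_{[a,c^-]}$ has
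degree $x_a/x_c$. Hence $\bs_0$ is injective-reachable, with
\begin{equation}\label{eq:inj}
\sI_c=F_{[a,c^-]}\circ X_a^{-1}.
\end{equation}

\subsection{Quantum cluster monomials}

\begin{Thm}\label{Thm:main}
Every quantum cluster monomial of $\cA_t(\Omega)$ equals $L_t(m)_\Omega$ for some
$m\in\cM_\Omega$. The truncation is an isomorphism
$\cK_t(\Cc_\Omega)\simeq\cA_t(\Omega)$.
\end{Thm}
\begin{proof}
Fix $p_0$, and let $m$ be a dominant monomial with variables in $V$. By
Lemma~\ref{Lem:supp} and \eqref{eq:low}, $L_t(m)$ is pointed in $\bs_0$. For a
bottom point $a$, Proposition~\ref{Prop:KR} gives
$L_t(m)\circ X_a=X_a\circ L_t(m)=L_t(mx_a)$. Let $\zeta=\prod_{c\in V}Y_c$, the
product of the frozen $x_a$. For any Laurent monomial $g$ with variables in $V$,
we may therefore define
\[
L_g=L_t(g\zeta^n)\circ\ul\zeta^{-n}\qquad(n\gg0).
\]
This element is bar-invariant and pointed of degree $g$. It equals $L_t(g)$ when
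$g$ is dominant.

Let $c$ and $a$ be as in \eqref{eq:inj}. Write $m=m_1m_2$, where the levels of $m_1$
are $\le p(c^-)$ and those of $m_2$ are $>p(c^-)$. The sequence
$(m_{[a,c^-]}m_1,\ m_2x_c)$ is normal, being ordered by level. Apply
Proposition~\ref{Prop:KR} to its first term in $\Omega_{\le p(c^-)}$, and to its
second term in $\Omega$. We find that $(m_{[a,c^-]},m_1,m_2,x_c)$ is normal.
Merging the middle terms gives
\[
F_{[a,c^-]}\circ L_t(m)\circ X_c\ \in\ L_t(mx_a)+\sum_{m'<mx_a}t\Z[t]\,L_t(m').
\]
By Lemma~\ref{Lem:supp}, each such $m'$ has its variables in $V$ and satisfies
$m'\prec mx_a$. Frozen variables commute with the $y^\nu$, so dividing by them
yields \eqref{eq:tri}. By Theorem~\ref{Thm:crit}, a quantum cluster monomial $z$ of
degree $g$ equals $L_g$, for every sufficiently low $p_0$.

It remains to see that $g$ is dominant. We use unique factorization, as in
\cite{GLS13}. The ring $R=\evt(\cK_t(\Cc_\Omega))$ of truncated characters is a
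polynomial ring over $\Z$ in the $\evt(f_c)$ $(c\in\Omega)$, and the maximal
monomials of its elements are dominant. Write $\evt(z)$ as a reduced fraction over
$R$, and suppose that a prime $\pi$ divides the denominator. For every low $p_0$,
it divides one of the frozen $x_a$. A divisor of $x_a$ in $R$ is a unit of the
Laurent polynomial ring. So, up to sign, $\pi$ is a non-trivial dominant monomial
in the variables of a single row. Taking $p_0=p(a)$, we see that $\pi$ divides
$x_a$ for every low point $a$ of this row. Apply \eqref{eq:T} at $t=1$, with $a$
low and $b$ the top point of the row. It shows that $\pi$ divides
$\prod_\rho\evt(F_{\rho(a,b)})$. The highest monomial of this product involves only
other rows, so that of the quotient is not dominant. This is a contradiction.
Hence $\evt(z)\in R$, the monomial $g$ is dominant, and $z=L_t(g)$.

In particular $\cA_t(\Omega)\subset\cK_t(\Cc_\Omega)$. Equality holds because the
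generators $f_c$ are quantum cluster variables by Proposition~\ref{Prop:row}.
\end{proof}

\subsection{Reachable modules}

\begin{Cor}\label{Cor:KL}
For every reachable module $L(m)$, we have $\evt(L_t(m))=\chi_q(L(m))$.
\end{Cor}
\begin{proof}
Choose $\Omega$ and a quantum cluster monomial $z$ with
$\evt(z)=\chi_q(L(m))_\Omega$. The highest monomial of $\chi_q(L(m))$ is $m$
\cite{FM01}, so $z=L_t(m)_\Omega$ by Theorem~\ref{Thm:main}. Thus
$\evt(L_t(m))-\chi_q(L(m))$ is an element of $\evt(\cK_t)$ with zero truncation. By
Lemma~\ref{Lem:supp}\,(1) it has no dominant monomial, so it vanishes by (K1).
\end{proof}

This completes the proof of Theorem~\ref{Thm0:main}. The theorem of \cite{KKOP24},
which we have not used, adds that every cluster monomial is the class of a simple
module.

\appendix
\section{Quantum cluster algebras}\label{sec:QCA}

This appendix fixes the notation, following \cite{BZ05}, and states the general
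facts used above.

\subsection{Seeds and mutations}
Let $J\subset V$ be finite sets. The indices in $V\setminus J$ are \emph{frozen}. A
\emph{seed} $\bs$ consists of a skew-symmetric integral form $\Lambda$ on $\Z^V$, a
quantum torus $\cT$ over $\Z[t^{\pm1/2}]$ with a basis $\{X^g\}_{g\in\Z^V}$, and an
integral $V\times J$ matrix $\tB$ with columns $\beta_j$, such that
\[
X^gX^h=t^{\Lambda(g,h)/2}X^{g+h},\qquad \Lambda(\beta_j,g)=2g_j .
\]
Then the $\beta_j$ are linearly independent, and the principal part of $\tB$ is
skew-symmetric. The cluster variables are the $X_i=X^{e_i}$. The mutation
$\bs'=\mu_k\bs$ at $k\in J$ replaces $X_k$ by
\begin{equation}\label{eq:exch}
X_k'=X^{\gamma}+X^{\gamma+\beta_k},\qquad \gamma=-e_k+[-\beta_k]_+ .
\end{equation}
It replaces $(\Lambda,\tB)$ by $(\sE^T\Lambda\sE,\ \sE\tB\sF)$. Here $\sE$ is the
involution that sends $e_k$ to $\gamma$ and fixes the other $e_i$, and $\sF$ is an
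invertible integral matrix. One has $\beta'_k=-\beta_k$.

A \emph{quantum cluster monomial} is an element $X^g$ of some seed in the mutation
class, with $g\ge0$. If we only require $g_j\ge0$ for $j\in J$, we call it a
\emph{localized cluster monomial}. These elements are bar-invariant. The quantum
cluster monomials span the quantum cluster algebra multiplicatively, and $\evt$
maps them onto the classical cluster monomials.

\subsection{Degrees}
Write $h\prec g$ if $h=g+\tB\nu$ with $0\ne\nu\in\N_0^J$. An element of $\cT$ is
\emph{pointed of degree} $g$ if it is $X^g$ plus a combination of the $X^h$ with
$h\prec g$. For $u,v$ pointed of degrees $g,h$, we put
$u\circ v=t^{-\Lambda(g,h)/2}uv$. For fixed $k$, we put $\vartheta_g=X^g$ if
$g_k\ge0$ and $\vartheta_g=X'^{\,\sE g}$ if $g_k\le0$. This element is pointed in
both $\bs$ and $\bs'$, and its degree in $\bs$ is $g$.

The seed $\bs$ is \emph{injective-reachable} if its mutation class contains a seed
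whose non-frozen variables have degrees $-e_j$ $(j\in J)$ in $\bs$, up to frozen
coordinates. Multiplying them by frozen Laurent monomials, we obtain localized
cluster monomials $\sI_j$ of degree exactly $-e_j$, which commute up to powers of
$t$.

\begin{Thm}\label{Thm:cluster}\hfill
\begin{enumerate}
\item {\rm\cite[Corollary 5.2]{BZ05}} A localized cluster monomial lies in the torus
of every seed.
\item {\rm\cite[Theorem 1.7]{DWZ10}, \cite[Theorem 5.3]{Tra11}} It is pointed in
every seed, and it is determined by its degree in any one of them. If its degree in
$\bs$ is $g$, then its degree in $\mu_k\bs$ is that of $\vartheta_g$.
\item {\rm\cite[\S5.1]{Qin17}, \cite{Mul16}} If one seed is injective-reachable,
then so is every seed in its mutation class.
\end{enumerate}
\end{Thm}

The last assertion of (2) is the usual piecewise linear mutation rule for
$g$-vectors.

\end{document}
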